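# Cyclic formality of the framed little discs operads in all even dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every even $n$ the framed little $n$-discs operad is formal over $\mathbb Q$ as a cyclic operad, compatibly with cup products, with the operadic unit and with the nullary operation. Together with the known non-formality in odd dimensions, this answers a question of Giansiracusa and Salvatore. The proof reduces dimension $n$ to dimension $2$ by localization at the fixed points of a torus.

## 1. Introduction

Let $fD_n=D_n\rtimes SO(n)$ be the framed little $n$-discs operad. Budney [Bu] showed that it is equivalent to a cyclic operad, the operad $P_n$ of conformal $n$-balls.

### Known results

* **Dimension 2.** The operad $fD_2$ is formal [Se, GS1]. Its formality over $\mathbb R$ as a *cyclic* operad is the main theorem of Giansiracusa–Salvatore [GS2]. Merkulov [Me] reports that Willwacher found a mistake in their graph complex. Complete proofs are due to Campos–Idrissi–Willwacher [CIW] and to Merkulov [Me].
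* **Dimension $n\ge3$.** Khoroshkin–Willwacher [KW] proved that $fD_n$, as a non-cyclic operad without nullary operation, is formal over $\mathbb R$ for even $n$. They also proved that its real chain operad is not formal for odd $n\geq3$; for odd $n\ge5$ this is also due to Moriya [Mo]. Boavida de Brito–Cirici–Horel [BCH] proved that $D_n$ is $SO(n)$- and $O(n)$-equivariantly formal over $\mathbb Q$, which is a statement about non-cyclic homotopy quotients.

Giansiracusa and Salvatore asked whether $fD_n$ is formal as a cyclic operad for $n>2$ [GS2, §1]. To my knowledge this has remained open for every even $n\ge4$, over any field of characteristic zero.

### New results

Call a topological cyclic operad *Hopf formal* if its Sullivan algebras of forms are quasi-isomorphic to its cohomology algebras, compatibly with the whole cyclic operad structure. The precise definition is in §2.

**Theorem A.** *For every even $n=2m\geq 2$, the cyclic operad $P_n$ is Hopf formal over $\mathbb Q$.*

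*The resulting model $H^*(P_n(I);\mathbb Q)$ is generated by classes*
$$\alpha_{ij}=\alpha_{ji}\ \text{ of degree } n-1,\qquad \beta^{\nu}_{ij}=-\beta^\nu_{ji}\ \text{ of degree } 4\nu-1\qquad(i\ne j\in I,\ 1\le \nu<m),$$
*subject to the following relations for distinct indices:*
$$(\alpha_{ij}+\alpha_{kl}-\alpha_{ik}-\alpha_{jl})(\alpha_{ij}+\alpha_{kl}-\alpha_{il}-\alpha_{jk})=0,\qquad \beta^\nu_{ij}+\beta^\nu_{jk}=\beta^\nu_{ik}.$$
*Let $\gamma$ stand for $\alpha$ or $\beta^\nu$. Gluing $i\in I$ to $j\in J$ pulls $\gamma_{ab}$ back to $\gamma_{ai}\otimes1+1\otimes\gamma_{jb}$ if $a\in I$ and $b\in J$. If $a,b$ lie on the same side, it pulls $\gamma_{ab}$ back to the class $\gamma_{ab}$ of that side.*

**Theorem B.** *Let $\Bbbk$ be a field of characteristic zero and let $n\ge2$. The dg cyclic operad $C_*(P_n;\Bbbk)$ of singular chains is quasi-isomorphic to $H_*(P_n;\Bbbk)$ if and only if $n$ is even. For even $n$, the chains on the $O(n)$-framed cyclic operad $P_n^{\pm}$ are also formal.*

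The new content is cyclic formality for all even $n\ge 4$. Compared with the formality theorem of [KW], Theorem A adds the cyclic structure, rational coefficients and the nullary operation. The "only if" in Theorem B is deduced from [KW]. We do not construct cyclic models for odd $n$.

### Method and credit

A torus $T$ of rank $m-1$ acts on $P_{2m}$ by cyclic operad automorphisms. Its fixed locus is the product of $P_2$ with a cyclic operad of tori. We show that the equivariant cohomology is a *constant* family of cyclic Hopf cooperads over $H^*(BT)$. Localization shows that the equivariant forms are generically formal, and constancy then forces them to be formal everywhere.

Torus localization was used to compare little discs operads of different dimensions in [KW], by way of graph complexes. Our rigidity theorem (§3) uses the filtered models of Halperin–Stasheff [HS]. It is a variant of formality descent [GNPR] and of formality in families [Ka, Lu]; see also [Em].

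We need dimension 2 in a form that includes units and the nullary operation, so we prove it in §4. That argument uses logarithmic forms, an idea taken from [Va, DPP]. It does not rely on [GS2].

## 2. The cyclic operad of conformal balls

As in [GS2], cyclic operads are indexed by non-empty finite sets and have a unit. Sets with one element correspond to nullary operations. Cohomology is rational unless stated otherwise.

Let $G$ be the group of orientation-preserving Möbius transformations of $S^n=\mathbb R^n\cup\{\infty\}$. Let $\mathbb D$ be the closed unit ball, let $\delta_r(x)=rx$, and let $\iota(x)=x/|x|^2$. Fix a hyperplane reflection $\kappa\in O(n)$ and put $\rho=\kappa\iota\in G$. Then $\rho^2=1$. Define
$$P(I)=P_n(I)=G\backslash\{(g_i)\in G^I:\text{ the balls }g_i(\mathbb D)\text{ have disjoint interiors}\}.$$
To glue $[g]\in P(I)$ at $i$ to $[g']\in P(J)$ at $j$, choose representatives with $g'_j=g_i\rho$ and keep all the other entries. The unit is $[\rho,1]$.

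Choosing an element $0\in I$ and normalizing $g_0=\rho$ gives Budney's description of this cyclic operad. The inclusion $fD_n\subset P_n$ is an equivalence of operads [Bu]. We define $P_n^\pm$ in the same way, with the full Möbius group in place of $G$ and $\iota$ in place of $\rho$.

Let $Y(I)\supset P(I)$ be the manifold obtained by requiring only that the centres $g_i(0)$ be distinct. An element $g\in G$ with $g(0)\ne\infty$ has a unique expression
$$g(x)=z+\lambda\, O\,\iota(\iota(x)+b),\qquad z,b\in\mathbb R^n,\quad \lambda>0,\quad O\in SO(n).$$
So for $I=\{0,\dots,N\}$, the normalization $g_0=\rho$ gives
$$Y(I)\cong \mathrm{Conf}_N(\mathbb R^n)\times\big(SO(n)\times\mathbb R_{>0}\times\mathbb R^n\big)^N.\tag{1}$$

For $r>0$ define $\mathrm{sh}_r:Y(I)\to Y(I)$ by $(g_i)\mapsto(g_i\delta_r)$. It preserves $P(I)$ for $r\le1$, and it moves any given compact set into $P(I)$ for small $r$. Hence $P(I)\subset Y(I)$ is a weak equivalence.

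Let $\mathrm{Sing}^\infty P(I)$ consist of the singular simplices that are smooth as maps to $Y(I)$. The same smooth homotopy shows that it has the homology of $Y(I)$, and hence that of $P(I)$.

Cyclic operads are the algebras over a coloured operad $\mathrm{Cyc}$ in sets, whose operations are unrooted trees. Let $\mathcal C$ be its category of operators.

* An object of $\mathcal C$ is a finite list $c=(I_1,\dots,I_k)$ of non-empty finite sets.
* A morphism $c\to c'$ discards some entries of $c$ and assembles the others into trees, one for each entry of $c'$. A tree without vertices represents the unit.

A topological cyclic operad $X$ gives a functor $c\mapsto X(c)=\prod_v X(I_v)$ on $\mathcal C$. We use the notation $Y(c)$ and $\mathrm{sh}_r$ for products too. The preceding remarks apply to them unchanged.

**Definition.** $X$ is *Hopf formal* if the diagram $c\mapsto A_{PL}(X(c))$ is connected to $c\mapsto H^*(X(c))$ by a zigzag of natural quasi-isomorphisms of $\mathcal C^{op}$-diagrams of commutative dg algebras (cdgas).

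All complexes are allowed to be $\mathbb Z$-graded.

## 3. A rigidity theorem

Fix a coloured operad $\mathcal O$ in sets. Let $R$ be an evenly graded commutative $\mathbb Q$-algebra. An *algebra over $R$* will mean an $\mathcal O$-algebra in dg $R$-modules. It is *formal over $R$* if it is connected to its cohomology by quasi-isomorphisms of such algebras. The two examples we need are diagrams of cdgas and dg cyclic operads.

**Theorem 3.1.** *Let $R\subset S$ be evenly graded commutative $\mathbb Q$-algebras with $S$ flat over $R$. Let $A$ be an algebra over $R$, with an isomorphism $H(A)\cong R\otimes H$ of algebras over $R$, where $H$ is a graded $\mathcal O$-algebra over $\mathbb Q$. Suppose that $S\otimes_RA$ is formal over $S$.*

*Then there are an algebra $M$ over $\mathbb Q$ and quasi-isomorphisms $M\to H$ and $R\otimes M\to A$, the second $R$-linear, that induce the given isomorphism.*

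**Proof.** Choose a free $\mathcal O$-algebra $M$ on generators $V=\bigoplus_{p\ge0}V_p$, where $p$ is an additional grading called weight. Give it a differential $\partial$ that lowers weight by one, such that
$$\cdots\xrightarrow{\partial}M_1\xrightarrow{\partial}M_0\xrightarrow{\epsilon}H\to0\tag{2}$$
is exact. For instance, take $V_0=H$, and inductively let $V_{p+1}$ be a shifted copy of the kernel in weight $p$. Extend $\epsilon$ by zero in positive weights. Write $F_p$ for the part of $R\otimes M$ of weight $\le p$.

A *model* is a pair $(D,\varphi)$ of the following kind.

* $D=\partial+D_2+D_3+\cdots$ is an $R$-linear square-zero derivation of $R\otimes M$ of degree $1$, where $D_j$ lowers weight by $j$.
* $\varphi:(R\otimes M,D)\to A$ is a morphism with $[\varphi(z)]=\epsilon(z)$ for $z\in F_0$.

Every model has this property:

$(*)$ If $z\in F_q$ is a $D$-cycle and $\varphi(z)$ is exact, then $z\in D(F_{q+1})$.

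Indeed, the top component of $z$ is a $\partial$-cycle. By (2) we can therefore subtract boundaries from $z$ until it lies in $F_0$. Then $\epsilon(z)=0$, so $z=\partial y=Dy$ with $y$ of weight one.

It follows that $\varphi$ is a quasi-isomorphism. The argument for $(*)$ needs $D$ and $\varphi$ only on the subalgebra generated by $V_{\le q+1}$.

*Step 1: a model exists.* On $V_0$, define $\varphi$ by choosing cocycle representatives. For a basis element $v\in V_1$, put $Dv=\partial v$ and let $\varphi(v)$ be a primitive of $\varphi(\partial v)$.

Suppose that $D$ and $\varphi$ are defined on $V_{\le p}$ with $p\ge1$, and let $v\in V_{p+1}$ be a basis element. The cycle $D\partial v$ lies in $F_{p-2}$, and its image under $\varphi$ is exact. By $(*)$ it equals $Dy$ for some $y\in F_{p-1}$. Choose $z\in F_0$ with $\epsilon(z)=[\varphi(\partial v-y)]$. Put $Dv=\partial v-y-z$, and let $\varphi(v)$ be a primitive of $\varphi(Dv)$.

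*Step 2: every model becomes trivial over $S$.* In this step $F_p$ refers to $S\otimes M$. We construct an automorphism $\psi$ of $S\otimes M$ such that $\psi-1$ lowers weight and $\psi D=\partial\psi$.

By flatness, $(S\otimes M,D)\to S\otimes_RA$ is a quasi-isomorphism. Its source is built by successively attaching free generators, so maps from it lift along surjective quasi-isomorphisms. Up to homotopy they lift along any quasi-isomorphism $B\to B'$, as one sees by replacing $B$ with $B\times_{B'}(B'\otimes\mathbb Q[t,dt])$.

Formality over $S$ therefore gives a quasi-isomorphism $\chi:(S\otimes M,D)\to S\otimes H$. After composing with an automorphism of $S\otimes H$, we may assume that $\chi=\epsilon$ on $F_0$.

We define $\psi$ inductively, keeping the condition $\epsilon\psi=\chi$. Let $\psi$ be the identity on $V_0$. For a basis element $v\in V_p$ with $p\ge1$, the element $z=\psi(Dv)-\partial v$ lies in $F_{p-2}$. It satisfies $\partial z=0$ and $\epsilon z=\chi(Dv)=0$. By (2), $z=\partial y$ for some $y\in F_{p-1}$. By adding an element of $F_0$ to $y$, arrange that $\epsilon(y)=\chi(v)$. Put $\psi(v)=v+y$.

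*Step 3: removing one term over $R$.* Suppose that a model has $D=\partial+D_j+D_{j+1}+\cdots$ with $j\ge2$, and take $\psi$ from Step 2. Write $\psi=1+\psi_i+\cdots$, where $\psi_i$ lowers weight by $i\geq 1$ and the omitted terms lower it further. Then $\psi_i$ is a derivation. Comparing weights in $\psi D=\partial\psi$ gives
$$D_{i+1}=\partial\psi_i-\psi_i\partial .$$
If $i<j-1$, then $\psi_i$ commutes with $\partial$. We may then replace $\psi$ by $e^{-\psi_i}\psi$, which increases $i$. So we may take $i=j-1$, and obtain $D_j=[\partial,\psi_{j-1}]$ over $S$.

Choose a degree-preserving $\mathbb Q$-linear retraction $\pi:S\to R$. The map $\pi\otimes1:S\otimes M\to R\otimes M$ is a map of $M$-modules, and it commutes with $\partial$. Hence $(\pi\otimes1)\psi_{j-1}|_M$ is a derivation. Its $R$-linear extension $\xi$ lowers weight by $j-1$ and satisfies $D_j=[\partial,\xi]$ over $R$.

Thus $(e^{\xi}De^{-\xi},\ \varphi e^{-\xi})$ is a model whose terms $D_2,\dots,D_j$ vanish.

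Apply Step 3 for $j=2,3,\dots$. The $j$-th application does not change $\varphi$ on $F_{j-2}$. The models therefore stabilize on each $F_p$, and the limit is a model with $D=\partial$. ∎

**Addendum 3.2.** *If a finite group $\Gamma$ acts on a formal algebra $A$ over $\mathbb Q$, then $A$ is formal through $\Gamma$-equivariant quasi-isomorphisms.*

**Proof.** Take $R=S=\mathbb Q$. Construct $M$ and the model of Step 1 for the operad governing $\mathcal O$-algebras with a $\Gamma$-action. Then $M$ is also free as an $\mathcal O$-algebra, on $\mathbb Q[\Gamma]\otimes V$. So Step 2 supplies an automorphism $\psi$, which need not be equivariant. In Step 3, let $\xi$ be the average of $\psi_{j-1}$ over $\Gamma$. ∎

## 4. Dimension two

In this section $n=2$, $\rho(z)=1/z$, and coefficients are complex.

**Proposition 4.1.** *The diagram $\mathbb C\otimes A_{PL}(P_2(-))$ is formal over $\mathbb C$.*

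We represent cohomology by logarithmic forms. These are compatible with gluing in the limit of infinitely small discs. We interpolate coherently between gluing and that limit.

### 4.1. Logarithmic forms

A *pair* of $c\in\mathcal C$ is an ordered pair $u=(a,b)$ of distinct elements of one entry of $c$. On $Y(c)$ put
$$h_u=\rho\, g_a^{-1}g_b\in G,\qquad q_u=h_u'(0)\in\mathbb C^\times .$$
On $P(c)$ we have $h_u(\mathbb D)\subset\mathbb D$.

Let $f:c\to c'$ be a morphism and let $u=(a,b)$ be a pair of $c'$. The path from $a$ to $b$ in the corresponding tree determines pairs $u_1,\dots,u_l$ of $c$, one for each vertex on it. We call this sequence *the path of $u$*. For a unit, $l=0$. The definitions of gluing and shrinking give
$$h_u\circ P(f)=h_{u_1}\cdots h_{u_l},\qquad h_u\circ \mathrm{sh}_r=\delta_rh_u\delta_r.\tag{3}$$

In the coordinates (1), put $z_a=g_a(0)$ and $v_a=g_a'(0)$. Since $\rho g_a^{-1}(w)=v_a/(w-z_a)+\text{const}$, we have
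$$q_{0a}=q_{a0}=v_a,\qquad q_{ab}=-\frac{v_av_b}{(z_a-z_b)^2}\quad(a,b\neq0).\tag{4}$$

Let $B(c)$ be the algebra of forms on $Y(c)$ generated by the forms $d\log q_u$. Arnold [Ar] proved that the algebra generated by the forms $d\log(z_a-z_b)$ maps isomorphically to $H^*(\mathrm{Conf}_N(\mathbb C);\mathbb C)$. By (1), (4) and the Künneth formula, $B(c)\to H^*(P(c);\mathbb C)$ is an isomorphism. We make $B$ a diagram by means of this isomorphism.

A *word* is an expression $w=\delta_{m_0}h_1\delta_{m_1}\cdots h_l\delta_{m_l}$, where $m_i\in[0,1]$, $h_i\in G$ and $h_i(\mathbb D)\subset\mathbb D$. Put
$$U(w)=\prod_{i=1}^lh_i'(y_i),\qquad y_l=0,\quad y_i=m_ih_{i+1}(y_{i+1})\in\mathbb D.$$
This is a smooth, nowhere zero function of the $h_i$ and $m_i$, including where some $m_i$ vanish. It does not depend on $m_0$ or $m_l$. Moreover
$$w'(0)=m_0\cdots m_l\,U(w),\qquad U(w_1\delta_0w_2)=U(w_1)U(w_2).\tag{5}$$

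As $t$ runs from $1$ to $0$, the function $U(h_{u_1}\delta_t\cdots\delta_th_{u_l})$ is a homotopy in $\mathbb C^\times$ from $q_u\circ P(f)$ to $\prod_i q_{u_i}$. Therefore
$$B(f)(d\log q_u)=\sum_{i=1}^ld\log q_{u_i}.\tag{6}$$

### 4.2. Forms on simplices with logarithmic poles

Write $\Delta^k=\{1\ge s_1\ge\dots\ge s_k\ge0\}$, with $s_0=1$ and $s_{k+1}=0$. The $i$-th face is $s_i=s_{i+1}$. Parametrize $\Delta^k$ by the cube $[0,1]^k$ through $s_j=r_1\cdots r_j$.

Let $\mathcal F_k$ be the algebra of functions on $\Delta^k$ whose pull-back to the cube is smooth. Equivalently, it consists of the smooth functions on the cube that are independent of $r_{j+1},\dots,r_k$ on each face $r_j=0$. Cofaces and codegeneracies lift to smooth maps of cubes, so $\mathcal F_\bullet$ is a simplicial algebra.

For $f\in\mathcal F_k$, the difference $f-f|_{r_k=0}$ vanishes on every face $r_j=0$, so it is divisible by $r_1\cdots r_k$. By induction,
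$$\mathcal F_k=\bigoplus_{j=0}^k r_1\cdots r_j\,C^\infty([0,1]^j).\tag{7}$$
The operators $r_i\partial_{r_i}$ preserve each summand.

Introduce formal variables $\lambda_1,\dots,\lambda_k$ of degree $0$, to be thought of as $\log s_j$. Put $\lambda_0=\lambda_{k+1}=0$. Define a cdga by
$$J_k=\mathcal F_k\otimes\mathbb C[\lambda_1,\dots,\lambda_k]\otimes\Lambda(d\lambda_1,\dots,d\lambda_k),\qquad df=\sum_{j=1}^k (r_j\partial_{r_j}f)\,(d\lambda_j-d\lambda_{j-1})\quad(f\in\mathcal F_k).$$
A simplicial operator that sends $s_j$ to $s_{j'}$ is declared to send $\lambda_j$ to $\lambda_{j'}$.

The subalgebra $\mathcal F_k\otimes\Lambda(d\lambda)$ embeds in the smooth forms on $\{s_k>0\}$ by $d\lambda_j\mapsto ds_j/s_j$. Under this embedding, the degeneracies and the faces $d_0,\dots,d_{k-1}$ act by ordinary pull-back, so they commute with $d$. The last face sets $r_k$, $\lambda_k$ and $d\lambda_k$ to zero. It commutes with $d$ because $r_k\partial_{r_k}f$ vanishes at $r_k=0$.

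Thus $J_\bullet$ is a simplicial cdga. It contains the polynomial forms and the smooth forms on simplices, through $ds_j=s_j\,d\lambda_j$. For a simplicial set $K$, put $J(K)=\mathrm{Hom}(K,J_\bullet)$.

**Lemma 4.2.** *For every simplicial set $K$, the inclusions into $J(K)$ of the complex polynomial forms and of the smooth forms on $K$ are quasi-isomorphisms.*

**Proof.** A levelwise quasi-isomorphism of extendable simplicial cochain complexes induces a quasi-isomorphism on every simplicial set [FHT, Prop. 10.5]. Here *extendable* means that elements on $\partial\Delta^k$ extend to $\Delta^k$.

In each degree, all three complexes are simplicial modules over the simplicial ring of polynomial functions. This ring has $\pi_0=0$, because the function $s_1$ on $\Delta^1$ has faces $1$ and $0$. The modules are therefore contractible Kan complexes, and so they are extendable.

It remains to show that $H(J_k)=\mathbb C$. The decomposition (7) splits the complex $J_k$. The summand $j=0$ is a polynomial de Rham complex, with cohomology $\mathbb C$.

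On a summand with $j\ge1$, use the variables $\mu_i=\lambda_i-\lambda_{i-1}$. Contraction of $d\mu_1$ is a null-homotopy of the operator $r_1\partial_{r_1}+\partial_{\mu_1}$. On this summand $r_1\partial_{r_1}$ is invertible, with inverse
$$f\mapsto\int_0^1f(tr_1,r_2,\dots)\,\frac{dt}{t}.$$
The operator $\partial_{\mu_1}$ commutes with it and is locally nilpotent. Their sum is thus invertible and null-homotopic, so the summand is acyclic. ∎

### 4.3. Proof of Proposition 4.1

Let $K(c)$ be the Bousfield–Kan homotopy colimit of $\mathrm{Sing}^\infty P$ over $\mathcal C/c$. Its $k$-simplices are
$$\sigma=\big(c_0\xrightarrow{f_1}\cdots\xrightarrow{f_k}c_k\xrightarrow{g}c,\quad x\in \mathrm{Sing}^\infty_kP(c_0)\big).$$
The face $d_i$ deletes $c_i$ and replaces $x$ by $d_ix$, followed by $P(f_1)$ if $i=0$.

The simplicial set $K(c)$ is functorial in $c$. The natural map $K(c)\to\mathrm{Sing}^\infty P(c)$ is a weak equivalence, because $\mathcal C/c$ has a terminal object. Chains of identity maps give a section for each $c$.

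For $s\in\Delta^k$ with $s_k>0$, define
$$\Phi_\sigma(s)=\mathrm{sh}_{1/s_k}\circ P(f_k)\circ\mathrm{sh}_{r_k}\circ\cdots\circ P(f_1)\circ\mathrm{sh}_{r_1}\,(x(s))\ \in Y(c_k).$$
For $i<k$, setting $r_{i+1}=1$ gives $\Phi_{d_i\sigma}$. Since $\mathrm{sh}_r\mathrm{sh}_{r'}=\mathrm{sh}_{rr'}$, these maps are also compatible with degeneracies. The next lemma deals with the last face.

**Lemma 4.3.** *For each pair $u$ of $c_k$ there is a factorization $q_u\circ\Phi_\sigma=m_{\sigma,u}U_{\sigma,u}$, where $m_{\sigma,u}$ is a Laurent monomial in $s_1,\dots,s_k$ and $U_{\sigma,u}$ is a unit of $\mathcal F_k$. If $k\geq1$ and $u_1,\dots,u_l$ is the path of $u$ for $f_k$, then*
$$m_{\sigma,u}=s_k^{2l-2}\prod_i m_{d_k\sigma,u_i},\qquad U_{\sigma,u}|_{s_k=0}=\prod_iU_{d_k\sigma,u_i}.$$

**Proof.** For each pair $u$ of $c_j$ define a word recursively by
$$w_0(u)=h_u(x(s)),\qquad w_j(u)=\prod_{i=1}^l\delta_{r_j}\,w_{j-1}(u_i)\,\delta_{r_j},$$
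where $u_1,\dots,u_l$ is the path of $u$ for $f_j$. By (3), $q_u\circ\Phi_\sigma=s_k^{-2}\,w_k(u)'(0)$.

Put $U_{\sigma,u}=U(w_k(u))$. Let $m_{\sigma,u}$ be $s_k^{-2}$ times the product of all dilation factors in $w_k(u)$. The factorization follows from (5). The recursion gives
$$m_{\sigma,u}=s_k^{-2}\,r_k^{2l}\prod_i\big(s_{k-1}^2\,m_{d_k\sigma,u_i}\big),$$
which is the first formula.

The function $U_{\sigma,u}$ is smooth and nowhere zero on the closed cube. For any $1\le j\le k$, the word $w_k(u)$ is a concatenation of dilations and of blocks $\delta_{r_j}w_{j-1}(u')\delta_{r_j}$. By (5), on the face $r_j=0$ the function $U_{\sigma,u}$ is the product of the corresponding $U(w_{j-1}(u'))$. On that face $s_j=\dots=s_k=0$, so this product depends only on $r_1,\dots,r_{j-1}$.

Hence $U_{\sigma,u}$ is a unit of $\mathcal F_k$. The case $j=k$ gives the second formula. ∎

By the lemma, $\Phi_\sigma^*d\log q_u$ lies in $\mathcal F_k\otimes\Lambda(d\lambda)$. This algebra embeds in the forms on $\{s_k>0\}$, so pull-back defines a cdga map $\Phi_\sigma^*:B(c_k)\to J_k$.

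The last face kills $d\log s_k=d\lambda_k$. The lemma and (6) therefore give
$$d_k\circ\Phi_\sigma^*=\Phi_{d_k\sigma}^*\circ B(f_k).$$
Consequently the formula $\Psi_c(b)(\sigma)=\Phi_\sigma^*(B(g)b)$ is compatible with all simplicial operators. It defines a cdga map $\Psi_c:B(c)\to J(K(c))$, which is natural in $c$ by construction.

On the section $\mathrm{Sing}^\infty P(c)\subset K(c)$ we have $\Phi_\sigma=x$. There $\Psi_c$ is ordinary restriction of forms to smooth simplices. This is a quasi-isomorphism by §4.1, the de Rham theorem and Lemma 4.2. The section is a weak equivalence, so $\Psi_c$ is a quasi-isomorphism too.

All Betti numbers are finite, so we obtain natural quasi-isomorphisms
$$H^*(P(c);\mathbb C)\cong B(c)\xrightarrow{\ \Psi_c\ }J(K(c))\longleftarrow\mathbb C\otimes A_{PL}(P(c)).$$
This proves Proposition 4.1. ∎

## 5. Proof of Theorem A

Write $\mathbb R^{n}=\mathbb C\oplus\mathbb C^{m-1}$ and take $\kappa(z,w)=(\bar z,w)$. Let $T=U(1)^{m-1}$ act on $\mathbb C^{m-1}$ in the standard way. It preserves $\mathbb D$ and commutes with $\rho$. Hence
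$$t\cdot(g_i)=(tg_it^{-1})$$
is an action on $P=P_n$ by cyclic operad automorphisms.

### 5.1. The fixed locus

Let $L$ be the cyclic operad with $L(I)=T^I/T$. To glue in $L$, choose representatives whose entries at the two glued indices agree, and keep the other entries.

**Lemma 5.1.** *There is an isomorphism of cyclic operads $P^T\cong P_2\times L$. The diagram $\mathbb C\otimes A_{PL}(P^T(-))$ is formal.*

**Proof.** Identify $G$ with $SO^+(n+1,1)$. As a representation of $T$, the space $\mathbb R^{n+1,1}$ is the sum of the trivial summand $\mathbb R^{3,1}$ and $m-1$ pairwise non-isomorphic rotation planes. The centralizer of $T$ in $G$ is therefore
$$Z=SO^+(3,1)\times T=PSL_2(\mathbb C)\times T.$$
The element $\rho$ corresponds to $(z\mapsto1/z,\ 1)$. A configuration normalized by $g_0=\rho$ is fixed exactly when all the $g_i$ lie in $Z$.

It remains to compare the disjointness conditions. View $S^n$ as the unit sphere in $\mathbb R^3\oplus\mathbb C^{m-1}$. A $T$-invariant open round ball is given by an affine inequality in the $\mathbb R^3$-coordinate.

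Suppose that two such balls meet. Then both inequalities hold at some point of the closed unit ball of $\mathbb R^3$. Moving along a line on which both affine functions are constant, we reach a point of the fixed sphere $S^2$. So two such balls meet if and only if they meet in $S^2$. This proves the first assertion.

The spaces $L(c)$ are tori, and the structure maps are homomorphisms. Invariant forms thus give a natural quasi-isomorphism from the cohomology of $L(c)$ to its smooth forms. So the diagram of complex forms on $L$ is formal. The second assertion now follows from Proposition 4.1 and the Künneth quasi-isomorphism. ∎

Let $W(I)\subset\mathbb Q^I$ be the subspace of vectors with coordinate sum zero, and put $W(c)=\bigoplus_vW(I_v)$. Then
$$H^*(L(c))=\Lambda\big(H^1(T)\otimes W(c)\big),$$
and morphisms of $\mathcal C$ act through the factor $W$ alone.

### 5.2. The equivariant cohomology is constant

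Let $R=H^*(BT)=\mathbb Q[t_1,\dots,t_{m-1}]$, and let $\theta_1,\dots,\theta_{m-1}$ be the corresponding basis of $H^1(T)$. Put $E=t_1\cdots t_{m-1}$. Let $p_\nu$ be the $\nu$-th elementary symmetric polynomial in the $t_a^2$. The Jacobian
$$\mathrm{Jac}=\det\left(\frac{\partial p_\nu}{\partial t_a}\right)_{1\le \nu,a<m}=\pm2^{m-1}E\prod_{a<b}(t_a^2-t_b^2)$$
is non-zero and divisible by $E$. For $m=1$ we have $R=\mathbb Q$ and $E=\mathrm{Jac}=1$.

Let $H$ be the diagram $H^*(P_2)\otimes H^*(L)$, regraded as follows:

* $H^j(P_2)$ is placed in degree $j(n-1)$;
* $\theta_\nu\otimes W$ is placed in degree $4\nu-1$.

Parities are unchanged, so $H$ is a diagram of graded commutative algebras. Define a map of $R$-algebras $\Theta:R\otimes H\to R\otimes H^*(P^T)$ by
$$\Theta(x)=E^jx\quad(x\in H^j(P_2)),\qquad \Theta(\theta_\nu\otimes w)=\sum_a\frac{\partial p_\nu}{\partial t_a}\,\theta_a\otimes w .$$
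This map preserves degrees and is natural on $\mathcal C$. It becomes an isomorphism after inverting $\mathrm{Jac}$. In particular it is injective.

**Proposition 5.2.** *The restriction map $H_T^*(P)\to H_T^*(P^T)=R\otimes H^*(P^T)$ is injective and has the same image as $\Theta$. Consequently:*

1. *$H^*_T(P)\cong R\otimes H$ as diagrams of $R$-algebras;*
2. *the restriction map becomes an isomorphism after inverting $\mathrm{Jac}$;*
3. *the composite $H\to H_T^*(P)\to H^*(P)$ is an isomorphism.*

**Proof.** Both maps are natural, so the first assertion can be checked on each object separately. We may therefore choose a root in each entry. We treat the object $I=\{0,\dots,N\}$. For a product, use the classes below from each factor.

By (1), we may replace $P(I)$ by $\mathrm{Conf}_N(\mathbb R^n)\times SO(n)^N$. Here $T$ acts linearly on the first factor and by conjugation on the others. The fixed locus is $\mathrm{Conf}_N(\mathbb C)\times(SO(2)\times T)^N$.

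The algebra $H^*(\mathrm{Conf}_N(\mathbb R^n))$ has dimension $N!$. It is generated by the pull-backs of a generator of $H^{n-1}(S^{n-1})$ along the direction maps $(z_i-z_j)/|z_i-z_j|$ [Co]. The algebra $H^*(SO(2m))$ is exterior on the cohomology suspensions of the Euler class and of the first $m-1$ Pontryagin classes. In particular,
$$\dim H^*(P(I))=N!\,2^{mN}=\dim H(I).\tag{8}$$
We now lift these generators to equivariant cohomology and restrict the lifts to the fixed locus.

*The sphere.* The tangent representation at the fixed point $(1,0)\in S^{n-1}$ is $\mathbb R\oplus\mathbb C^{m-1}$. Its equivariant Thom class gives a lift of the generator of $H^{n-1}(S^{n-1})$. The equivariant Euler class of $\mathbb C^{m-1}$ is $E$. So on the fixed circle this lift restricts to $E$ times a generator of $H^1(S^1)$.

*The group.* Over $ET\times_TSO(n)$, the vector bundle $ET\times_T(SO(n)\times\mathbb R^n)$ has the tautological automorphism $(g,v)\mapsto(g,gv)$. Its mapping torus is an oriented vector bundle over $(ET\times_TSO(n))\times S^1$. Integrating a characteristic class of this bundle over $S^1$ gives an equivariant lift of the suspension of that class.

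Over $BT\times(SO(2)\times T)\times S^1$ the bundle is a sum of complex line bundles, with first Chern classes
$$\theta_0\eta,\quad t_1+\theta_1\eta,\quad\dots,\quad t_{m-1}+\theta_{m-1}\eta .$$
Here $\theta_0$ generates $H^1(SO(2))$ and $\eta$ generates $H^1(S^1)$. Since $\eta^2=0$, its Euler and Pontryagin classes are
$$E\,\theta_0\eta\qquad\text{and}\qquad p_\nu+\sum_a\frac{\partial p_\nu}{\partial t_a}\,\theta_a\eta .$$
The lifts therefore restrict to $E\theta_0$ and to $\sum_a(\partial p_\nu/\partial t_a)\theta_a$.

By the Leray–Hirsch theorem, $H^*_T(P(I))$ is a free $R$-module of rank $\dim H^*(P(I))$. It is generated as an $R$-algebra by the pull-backs of these lifts. By the two computations, their restrictions are the images under $\Theta$ of a basis of
$$H^1(P_2(I))\oplus\big(H^1(T)\otimes W(I)\big).$$
This space generates $H(I)$. So the restriction map has the same image as $\Theta$.

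By (8), restriction is then a surjection onto a free $R$-module of the same finite rank as its source. It is therefore injective.

Statements 1 and 2 follow at once. Statement 3 follows from statement 1, because Leray–Hirsch gives $H^*(P)=\mathbb Q\otimes_RH_T^*(P)$. ∎

### 5.3. Conclusion

Choose a quasi-isomorphism $R\to A_{PL}(BT)$ by picking cocycles that represent the $t_a$. Then
$$A(c)=A_{PL}(ET\times_TP(c))$$
is a diagram of cdgas over $R$. By Proposition 5.2(1), its cohomology is $R\otimes H$.

Put $S=\mathbb C\otimes R[\mathrm{Jac}^{-1}]$. This algebra contains $R$ and is flat over it. Consider the natural $R$-linear maps
$$A\longrightarrow A_{PL}(BT\times P^T)\longleftarrow R\otimes A_{PL}(P^T).$$
The second is a quasi-isomorphism. The first becomes one after applying $S\otimes_R-$, by Proposition 5.2(2). By Lemma 5.1, $S\otimes_RA$ is therefore formal over $S$.

Theorem 3.1 now gives a diagram $M$ of rational cdgas, with quasi-isomorphisms $M\to H$ and $R\otimes M\to A$. Restrict to a fibre of the Borel construction. The composite
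$$M\to R\otimes M\to A\to A_{PL}(P)$$
induces the isomorphism of Proposition 5.2(3). We obtain quasi-isomorphisms of diagrams
$$H^*(P)\cong H\xleftarrow{\ \sim\ }M\xrightarrow{\ \sim\ }A_{PL}(P).$$
Thus $P_n$ is Hopf formal over $\mathbb Q$.

It remains to read off the presentation of $H$. In $H^1(P_2(I))$ put
$$\alpha_{ij}=\left[\frac{d\log q_{ij}}{2\pi\sqrt{-1}}\right],\qquad \omega_{ij}=\left[\frac{d\log(z_i-z_j)}{2\pi\sqrt{-1}}\right].$$
By (4), $\alpha_{ij}=\alpha_{0i}+\alpha_{0j}-2\omega_{ij}$ for $i,j\neq0$, and the $\alpha_{ij}$ form a basis of $H^1(P_2(I))$.

For $l=0$, the quadratic relation of Theorem A is $-4$ times Arnold's relation $\omega_{ij}\omega_{jk}+\omega_{jk}\omega_{ki}+\omega_{ki}\omega_{ij}=0$. So these relations present $H^*(P_2(I))$ by [Ar], and the remaining ones hold by symmetry. This recovers the presentation found in [GS2].

Finally, put $\beta^\nu_{ij}=\theta_\nu\otimes(e_j-e_i)$, where $(e_i)$ is the standard basis of $\mathbb Q^I$. These classes and their linear relations present $H^*(L(I))$. The gluing formulas follow from (6) and from the definition of $L$. ∎

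## 6. Proof of Theorem B

**From forms to chains.** We pass through $\infty$-categories, as in [CH]. Let $\mathcal D$ be the symmetric monoidal derived $\infty$-category of $\mathbb Q$. We use three standard results.

1. For a coloured operad $\mathcal O$ in sets, inverting the quasi-isomorphisms of rational dg $\mathcal O$-algebras gives the $\infty$-category $\mathrm{Alg}_{\mathcal O}(\mathcal D)$ [Hi, Thm. 4.1.1].
2. In an $\infty$-category with finite products, $\mathcal O$-algebras are equivalent to functors on the category of operators that send each list to the product of its entries [HA, Prop. 2.4.2.5].
3. Up to equivalence, there is exactly one symmetric monoidal functor from finite spaces to $\mathcal D$ that preserves finite colimits. This holds because finite spaces form the unit for the tensor product of finitely cocomplete $\infty$-categories [HA, §4.8.1].

Let $\mathcal E$ be the opposite of the $\infty$-category of commutative algebras in $\mathcal D$ with finite-dimensional cohomology. Products in $\mathcal E$ are tensor products, so linear duality is a symmetric monoidal functor $\mathcal E\to\mathcal D$.

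Let $n$ be even. By Theorem A, the Künneth theorem and result 2, $A_{PL}(P_n)$ and $H^*(P_n)$ are equivalent $\mathrm{Cyc}$-algebras in $\mathcal E$. Their duals are thus equivalent $\mathrm{Cyc}$-algebras in $\mathcal D$.

The dual of $H^*(P_n)$ is $H_*(P_n)$. By result 3, the symmetric monoidal functors $X\mapsto A_{PL}(X)^\vee$ and $X\mapsto C_*(X;\mathbb Q)$ agree on finite spaces. By (1), the spaces $P_n(I)$ are weakly equivalent to finite complexes. So the dual of $A_{PL}(P_n)$ is $C_*(P_n;\mathbb Q)$.

Result 1 now gives a zigzag of quasi-isomorphisms of dg cyclic operads between $C_*(P_n;\mathbb Q)$ and $H_*(P_n;\mathbb Q)$. Tensoring it with $\Bbbk$ proves formality for even $n$.

**The $O(n)$-framed operad.** The group $\Gamma=\{1,\kappa\}$ acts on the cyclic operad $P_n$ by conjugation. Each Möbius transformation is uniquely of the form $g\gamma$ with $g\in G$ and $\gamma\in\Gamma$. This gives
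$$P_n^\pm(I)=(P_n(I)\times\Gamma^I)/\Gamma .$$
Since $\iota=\rho\kappa$, gluing is computed by choosing representatives with $\gamma'_j=\gamma_i\kappa$ and then gluing in $P_n$.

For any dg cyclic operad $Q$ with a $\Gamma$-action, the same rule makes $Q^\pm(I)=(Q(I)\otimes\mathbb Q[\Gamma^I])_\Gamma$ a dg cyclic operad. The functor $Q\mapsto Q^\pm$ commutes with homology, and $C_*(P_n)^\pm=C_*(P_n^\pm)$.

For even $n$, Addendum 3.2 makes $C_*(P_n;\mathbb Q)$ formal $\Gamma$-equivariantly. Applying $(-)^\pm$ and tensoring with $\Bbbk$ shows that $C_*(P_n^\pm;\Bbbk)$ is formal.

**Odd dimensions.** Let $n\ge3$ be odd, and suppose that $C_*(P_n;\Bbbk)$ is formal. Theorem 3.1 with $R=\mathbb Q$ and $S=\Bbbk$ gives formality over $\mathbb Q$, and hence over $\mathbb R$. Forgetting the cyclic structure and the nullary operation, we find that the real chain operad of $fD_n$ is formal. This contradicts the non-formality theorem of [KW] quoted in §1. ∎
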